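# Sharp comparison of convex resource quantifiers on states of any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalised robustness, the nuclear gauge and the convex-roof gauge of a convex quantum resource theory are known to agree on pure states. We extend this identity to states of every rank $r$ by determining the largest possible ratio of each pair. The three optimal constants are the maximal complex projection constant $\lambda_r\sim\sqrt r$, an explicit rational number $\kappa_r\sim\pi r/4$, and $r/K_r$, where $K_r$ is the complex Grothendieck constant of order $r$. All three equal one for $r=1$, and none depends on the dimension.

The first two constants remain optimal, at every prescribed spectrum, within the theories of multilevel coherence, bipartite and multipartite entanglement, and magic. As an application, we prove that under non-entangling operations the entanglement cost of a state exceeds its distillable entanglement by at most half its entropy. Explicit states attain this bound up to a vanishing additive term.

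## 1. Introduction

A quantum resource can usually be quantified in several ways, and the quantifier that governs a task need not be the one that is easiest to evaluate [1]. It is therefore useful to know how far different quantifiers can be from one another.

Regula [2] placed many of them in a common framework. A set $\mathcal V$ of free pure states generates a norm $\Gamma_{\mathcal V}$ on vectors and three gauges on mixed states: the generalised robustness plus one, $\Gamma_R$, the nuclear gauge $\Gamma_{\mathcal S}$, and the convex roof $\Gamma_\cup$. The central result of [2] is that in every such theory

$$\Gamma_R(\rho)\le\Gamma_{\mathcal S}(\rho)\le\Gamma_\cup(\rho),\tag{1}$$

and that all three equal $\Gamma_{\mathcal V}(\psi)^2$ on a pure state $\psi$.

The results we know of for mixed states concern particular theories.

- For coherence in dimension $d$, Piani et al. showed that $\Gamma_{\mathcal S}-1\le(d-1)(\Gamma_R-1)$ [3].
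- For magic, Seddon et al. proved that the three gauges agree on products of single-qubit states [4].
- The coherence case also arises in harmonic analysis. Balan and Jiang obtained $\Gamma_\cup\le\sqrt d\min\{r,\sqrt d\}\,\Gamma_{\mathcal S}$ at rank $r$ [5]. Bandeira, Mixon and Steinerberger showed that $\Gamma_\cup/\Gamma_{\mathcal S}$ can grow at least like $\sqrt d$ [6].

Applying the pure-state identity to an eigendecomposition gives the elementary bound $\Gamma_\cup\le r\,\Gamma_R$. To our knowledge, the optimal constants had not been determined for any $r\ge2$.

### 1.1 Summary of the results

We prove that every state of rank $r$, in every theory of the above kind, satisfies

$$\Gamma_{\mathcal S}\le\lambda_r\,\Gamma_R,\qquad \Gamma_\cup\le\kappa_r\,\Gamma_R,\qquad \Gamma_\cup\le\frac r{K_r}\,\Gamma_{\mathcal S},\tag{2}$$

and that none of the constants can be lowered for any $r$. The pure-state identity of [2] is the case $r=1$.

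| Largest ratio | $r=1$ | $r=2$ | $r=3$ | $r\to\infty$ |
|---|---|---|---|---|
| $\Gamma_{\mathcal S}/\Gamma_R$ | $1$ | $(1+\sqrt3)/2$ | $5/3$ | $\sim\sqrt r$ |
| $\Gamma_\cup/\Gamma_R$ | $1$ | $16/9$ | $64/25$ | $\sim\pi r/4$ |
| $\Gamma_\cup/\Gamma_{\mathcal S}$ | $1$ | $2/K_2$ | $3/K_3$ | $\sim r/K_\infty$ |

The third inequality is the hardest, because an optimal witness for the convex roof need not be positive. We handle its negative directions with a waist theorem for odd maps on the sphere.

We then show that the first two constants are optimal within each of the four families of theories studied in [2], even when the spectrum of the state is fixed.

Finally, we bound the irreversibility of entanglement under non-entangling operations, a phenomenon discovered by Lami and Regula [7]. The gap between cost and yield is at most $\frac12S(\rho)$. This halves the bound that follows from the hashing inequality, and shows that the large gaps recently found by Sen and Lami [8] are within one ebit of the maximum at their entropy.

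Section 2 collects definitions and tools, Section 3 proves (2), and Section 4 contains the applications.

## 2. Gauges and constants

### 2.1 Atomic gauges

Let $\mathcal V\subset\mathbb C^d$ be a compact set of unit vectors that is closed under multiplication by phases. All three gauges are infinite on states not supported on its span, so we assume that $\mathcal V$ spans $\mathbb C^d$. Let $\Gamma_{\mathcal V}$ be the norm with unit ball $\operatorname{conv}\mathcal V$, and let $\|\cdot\|$ be the Euclidean norm. For $M\succeq0$ define

$$\begin{aligned}
\Gamma_R(M)&=\inf\Big\{\textstyle\sum_jc_j\ :\ M\preceq\sum_jc_j|v_j\rangle\langle v_j|\Big\},\\
\Gamma_{\mathcal S}(M)&=\inf\Big\{\textstyle\sum_jc_j\ :\ M=\sum_jc_j|v_j\rangle\langle v'_j|\Big\},\\
\Gamma_\cup(M)&=\inf\Big\{\textstyle\sum_j\Gamma_{\mathcal V}(x_j)^2\ :\ M=\sum_j|x_j\rangle\langle x_j|\Big\}.
\end{aligned}$$

The sums are finite, $c_j\ge0$, and $v_j,v_j'\in\mathcal V$. In the notation of [2], these are $1+R^{\mathbb D}_{\mathcal S_+}$, $\Gamma_{\mathcal S}$ and $\Gamma^\cup_{\mathcal S_+}$.

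All three are positively homogeneous and subadditive, and $\Gamma_R$ is monotone under $\preceq$. The definition of $\Gamma_{\mathcal S}$ extends to a norm on all matrices, with

$$\Gamma_{\mathcal S}(|x\rangle\langle y|)\le\Gamma_{\mathcal V}(x)\Gamma_{\mathcal V}(y).\tag{3}$$

The chain (1) follows from (3) and from $|v\rangle\langle v'|+|v'\rangle\langle v|\preceq|v\rangle\langle v|+|v'\rangle\langle v'|$.

In the theory of coherence, $\mathcal V$ consists of the basis vectors up to phase. Then $\Gamma_{\mathcal V}$ is the $\ell_1$ norm, $\Gamma_{\mathcal S}(M)=\sum_{ij}|M_{ij}|$, and $\Gamma_R(M)$ is the least trace of a diagonal matrix dominating $M$.

**Lemma 1.** Let $\mathcal V'$ define a second theory, and let $L$ be a linear map with $\Gamma_{\mathcal V'}(Lv)\le\eta$ for all $v\in\mathcal V$. Then each of the three gauges satisfies $\Gamma'_\bullet(LML^\dagger)\le\eta^2\Gamma_\bullet(M)$.

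**Proof.** We have $\Gamma_{\mathcal V'}(Lx)\le\eta\Gamma_{\mathcal V}(x)$ for all $x$. Conjugate a feasible decomposition by $L$ and use subadditivity and (3). For $\Gamma_R$, also use monotonicity and (1). ∎

The next lemma is a form of Douglas's factorisation [9].

**Lemma 2.** Let $u:\mathbb C^r\to\mathbb C^d$ satisfy $uu^\dagger\preceq\sum_jc_j|v_j\rangle\langle v_j|$. Then there are vectors $a_j\in\mathbb C^r$ with

$$u=\sum_j\sqrt{c_j}\,|v_j\rangle\langle a_j|,\qquad\sum_j|a_j\rangle\langle a_j|\preceq\mathbb 1 .$$

**Proof.** Put $C=\sum_j\sqrt{c_j}|v_j\rangle\langle j|$, with pseudoinverse $C^+$. Since $uu^\dagger\preceq CC^\dagger$, we have $u=CC^+u$, and $C^+u$ is a contraction. Take $\langle a_j|=\langle j|C^+u$. ∎

Call a Hermitian $r\times r$ matrix $H$ a *witness* for $u:\mathbb C^r\to\mathbb C^d$ if

$$\langle f|H|f\rangle\le\Gamma_{\mathcal V}(uf)^2\qquad\text{for all }f\in\mathbb C^r .$$

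We write $H_+$ for its positive part. The following is the standard duality for convex roofs (compare [5]), restricted to the support of the state.

**Lemma 3.** If $u$ is injective, then $\Gamma_\cup(uu^\dagger)$ is the maximum of $\operatorname{Tr}H$ over all witnesses.

**Proof.** In any decomposition $uu^\dagger=\sum_j|x_j\rangle\langle x_j|$ we have $x_j=uf_j$ with $\sum_j|f_j\rangle\langle f_j|=\mathbb 1$. Hence $\operatorname{Tr}H\le\Gamma_\cup(uu^\dagger)$ for every witness.

Conversely, $Y\mapsto\Gamma_\cup(uYu^\dagger)$ is finite and convex on the positive cone, so it has a subgradient $H$ at the interior point $\mathbb 1$. By homogeneity, $\operatorname{Tr}HY\le\Gamma_\cup(uYu^\dagger)$, with equality at $Y=\mathbb 1$. Taking $Y=|f\rangle\langle f|$ shows that $H$ is a witness. ∎

### 2.2 Three constants

The first constant is

$$\lambda_r=\sup\sum_{i,j}\sqrt{p_ip_j}\,|P_{ij}| ,$$

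where $P$ ranges over orthogonal projectors of rank at most $r$, in any dimension, and $p$ over probability vectors. By the Chalmers–Lewicki formula [10], $\lambda_r$ is the maximal absolute projection constant of $r$-dimensional complex normed spaces. Cauchy–Schwarz gives $\lambda_r\le\sqrt r$, which is asymptotically sharp [11]. More precisely,

$$\lambda_r\le\frac{1+(r-1)\sqrt{r+1}}r ,$$

with equality whenever $\mathbb C^r$ admits a symmetric informationally complete measurement (SIC) [12,13].

The second constant is

$$\kappa_r=\prod_{j=2}^r\Big(\frac{2j}{2j-1}\Big)^2 .$$

It is the squared projection constant of Euclidean $\mathbb C^r$ [14]. A standard complex Gaussian vector $g\in\mathbb C^r$ satisfies

$$\gamma_r:=\mathbb E\|g\|=\frac1{(r-1)!}\int_0^\infty x^{r-1/2}e^{-x}\,dx=\frac{\sqrt\pi}2\,\frac r{\sqrt{\kappa_r}} .\tag{4}$$

The sequence $\kappa_r$ increases, while

$$\frac{\kappa_{r+1}}{r+1}=\Big(1-\frac1{(2r+1)^2}\Big)\frac{\kappa_r}r ,\tag{5}$$

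so $\kappa_r/r$ decreases from $1$ to $\pi/4$.

For a complex matrix $W$, let $\|W\|_{\infty\to1}$ be the maximum of $|\sum_{ij}W_{ij}x_iy_j|$ over scalars of modulus at most one. The Grothendieck constant $K_r$ is the least number such that

$$\Big|\sum_{ij}W_{ij}\langle a_i|b_j\rangle\Big|\le K_r\|W\|_{\infty\to1}$$

for all $W$ and all unit vectors $a_i,b_j\in\mathbb C^r$. These constants increase to $K_\infty$. We use Haagerup's bound [15],

$$K_\infty<\bar K:=1.405 .$$

The recent estimate $K_\infty>1.4$ [16] places the slope $1/K_\infty$ in the table between $0.711$ and $0.715$.

We need to compare different orders. The argument adapts that of Rietz [17].

**Lemma 4.** For $s<r$ there is a number $0\le\beta\le\frac{r-s}{4rs}$ such that $(1-\beta)K_r\le K_s+\beta\bar K$.

**Proof.** Let $J$ consist of the first $s$ rows of a Haar-random $r\times r$ unitary. For a unit vector $a$, consider the random vectors $x_a=Ja/\|Ja\|$ and $y_a=\sqrt{r/s}\,Ja$. Unitary invariance gives

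$$\mathbb E\langle y_a|y_b\rangle=\langle a|b\rangle,\qquad\mathbb E\langle y_a|x_b\rangle=\sqrt\alpha\,\langle a|b\rangle,\qquad\alpha=\frac rs\,(\mathbb E\|Ja\|)^2=\frac{r\gamma_s^2}{s\gamma_r^2}.$$

Put $z_a=x_a-\sqrt\alpha\,y_a$ and $\beta=1-\alpha$. Then $\mathbb E\|z_a\|^2=\beta$ and

$$\alpha\langle a|b\rangle=\mathbb E\langle x_a|x_b\rangle-\mathbb E\langle z_a|z_b\rangle .$$

Pair this identity with $W$. Bounding the first term on the right with $K_s$ and the second with $K_\infty$ gives the stated inequality. By (4) and (5), $\alpha=\prod_{j=s}^{r-1}(1-(2j+1)^{-2})$. Hence $\beta\le\sum_{j=s}^{r-1}\frac1{4j(j+1)}=\frac{r-s}{4rs}$. ∎

## 3. Comparison of the gauges

By homogeneity, we may work with unnormalised positive matrices.

### 3.1 Nuclear gauge and robustness

**Theorem 5.** Every state of rank at most $r$ satisfies $\Gamma_{\mathcal S}(\rho)\le\lambda_r\Gamma_R(\rho)$. The constant is optimal, already for coherence.

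**Proof.** Write $\rho=uu^\dagger$ with $u:\mathbb C^r\to\mathbb C^d$, and suppose that $\rho\preceq\sum_jc_j|v_j\rangle\langle v_j|$. Lemma 2 gives

$$\rho=\sum_{ij}\sqrt{c_ic_j}\,Q_{ij}\,|v_i\rangle\langle v_j|,\qquad Q_{ij}=\langle a_i|a_j\rangle .$$

The matrix $Q$ has rank at most $r$ and satisfies $0\preceq Q\preceq\mathbb 1$. It is therefore a convex combination of projectors of rank at most $r$, and so

$$\Gamma_{\mathcal S}(\rho)\le\sum_{ij}\sqrt{c_ic_j}\,|Q_{ij}|\le\lambda_r\sum_jc_j .$$

Taking the infimum proves the bound.

Conversely, given $P$ and $p$, put $M_{ij}=\sqrt{p_ip_j}P_{ij}$. Then $0\preceq M\preceq\operatorname{diag}(p)$. In the theory of coherence, $\Gamma_R(M)\le1$ and $\Gamma_{\mathcal S}(M)=\sum_{ij}\sqrt{p_ip_j}|P_{ij}|$. ∎

### 3.2 Convex roof and robustness

We use Gaussian averaging, as in the proof of the little Grothendieck theorem [18], with the covariance chosen to match the witness.

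**Proposition 6.** If a witness $H$ for $u$ has $s\ge1$ positive eigenvalues, then $\operatorname{Tr}H_+\le\kappa_s\Gamma_R(uu^\dagger)$.

**Proof.** Let $g$ be a standard complex Gaussian vector in the support of $H_+$, and take $c_j,a_j$ as in Lemma 2. The witness inequality at $f=H_+^{1/2}g$ gives

$$\|H_+g\|\le\Gamma_{\mathcal V}(uf)\le\sum_j\sqrt{c_j}\,|\langle a_j|H_+^{1/2}|g\rangle| .$$

Take expectations and apply Cauchy–Schwarz:

$$\mathbb E\|H_+g\|\le\frac{\sqrt\pi}2\sum_j\sqrt{c_j}\,\|H_+^{1/2}a_j\|\le\frac{\sqrt\pi}2\Big(\sum_jc_j\Big)^{1/2}(\operatorname{Tr}H_+)^{1/2}.$$

On the other hand, the length and direction of $g$ are independent, so

$$\mathbb E\|H_+g\|\ge\mathbb E\,\frac{\langle g|H_+|g\rangle}{\|g\|}=\frac{\gamma_s}s\operatorname{Tr}H_+ .$$

Combining the two estimates with (4) gives $\operatorname{Tr}H_+\le\kappa_s\sum_jc_j$. ∎

**Theorem 7.** Every state of rank at most $r$ satisfies $\Gamma_\cup(\rho)\le\kappa_r\Gamma_R(\rho)$. The constant is optimal, already for coherence.

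**Proof.** The bound follows from Lemma 3, Proposition 6 and the monotonicity of $\kappa_r$.

For optimality, let $a_1,a_2,\dots$ be equidistributed on the unit sphere of $\mathbb C^r$, and put $u=\frac1N\sum_{j\le N}|j\rangle\langle a_j|$. By (4),

$$\|uf\|_{\ell_1}=\frac1N\sum_{j\le N}|\langle a_j|f\rangle|\ \longrightarrow\ \frac{\sqrt\pi}{2\gamma_r}\|f\|=\frac{\sqrt{\kappa_r}}r\|f\| .$$

These functions are 1-Lipschitz, so the convergence is uniform on the sphere. Fix $\varepsilon\in(0,1)$. For large $N$, the map $u$ is injective and $(1-\varepsilon)\kappa_rr^{-2}\mathbb 1$ is a witness. Thus $\Gamma_\cup(uu^\dagger)\ge(1-\varepsilon)\kappa_r/r$.

Also $Nu^\dagger u\to\mathbb 1/r$, so $uu^\dagger\preceq\frac{1+\varepsilon}{Nr}\mathbb 1_N$ for large $N$. Hence $\Gamma_R(uu^\dagger)\le(1+\varepsilon)/r$, and the ratio tends to $\kappa_r$. ∎

**Remark.** When $\mathcal V$ is finite up to phases, as for stabiliser states, $\Gamma_R$ is a semidefinite program. Theorem 7 gives the exact worst-case factor by which this program approximates the convex roof.

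### 3.3 Convex roof and nuclear gauge

We use the following version of Gromov's waist theorem [19]. Waist inequalities were previously applied to sections and projections of convex bodies by Vershynin [20].

**Waist theorem** (Akopyan and Karasev [21, Section 4]). Let $\ell:S^n\to\mathbb R^k$ be continuous and odd, with $k\le n$. For every $x>0$, the geodesic $x$-neighbourhood of $\ell^{-1}(0)$ has measure at least that of the $x$-neighbourhood of an equatorial $S^{n-k}$.

**Proposition 8.** Let $u:\mathbb C^r\to\mathbb C^d$ be injective, with $\Gamma_{\mathcal S}(uu^\dagger)=1$. Let $H$ be a witness with positive eigenvalues $h_1\ge\dots\ge h_s$, and put $t=r-s$.

1. If $t=0$, then $K_r\operatorname{Tr}H\le r$.
2. If $1\le t<s$, then $K_s(\operatorname{Tr}H_+-t)\le A_{s,t}$, where

$$A_{s,t}^2=4s^2\Big(\frac1{3s+1}+\frac{s-t-1}{4s+1}\Big).$$

**Proof.** *Step 1: lifting the witness.* Consider the compact, convex, balanced set

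$$\mathcal B=\{u^\dagger w\ :\ |\langle w|v\rangle|\le1\text{ for all }v\in\mathcal V\}\subset\mathbb C^r .$$

For $\phi_i=u^\dagger w_i$ and $\psi_j=u^\dagger w'_j$ in $\mathcal B$, the functional $M\mapsto\sum_{ij}W_{ij}\langle w_i|M|w'_j\rangle$ has modulus at most $\|W\|_{\infty\to1}$ on every atom $|v\rangle\langle v'|$. Evaluating it at $uu^\dagger$ gives

$$\Big|\sum_{ij}W_{ij}\langle\phi_i|\psi_j\rangle\Big|\le\|W\|_{\infty\to1}.\tag{6}$$

In particular, $\|\phi\|\le1$ on $\mathcal B$.

Let $F$ be the support of $H_+$ and $P_F$ the projector onto it. Let $D$ be a positive definite operator on $F$ with $D\preceq H_+$. For $a,f\in F$ with $\|a\|\le1$, we have $|\langle a|D^{1/2}|f\rangle|\le\Gamma_{\mathcal V}(uf)$. The Hahn–Banach theorem therefore provides

$$\phi_a\in\mathcal B\quad\text{with}\quad P_F\phi_a=D^{1/2}a .\tag{7}$$

Taking $D=H_+$ shows that $h_1\le1$.

*Step 2: a Grothendieck test.* Let $\mathcal Z$ be the set of unit vectors $z\in F$ for which $D^{1/2}z\in\mathcal B$. It is compact and invariant under phases. Supposing it nonempty, define

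$$q(b)=\max_{z\in\mathcal Z}|\langle b|D|z\rangle|,\qquad\theta=\mathbb E\,q(b),$$

where $b$ is uniform on the unit sphere of $F$. We claim that

$$K_s\theta\le1 .\tag{8}$$

Choose measurably $z(b)\in\mathcal Z$ with $\langle b|D|z(b)\rangle=q(b)$. Let $a_i,b_j\in F$ be unit vectors and $U$ a unitary on $F$. Apply (6) to $\phi_{Ua_i}$ and $D^{1/2}z(Ub_j)$. The latter vector lies in $F$, so (7) gives

$$\Big|\sum_{ij}W_{ij}\langle a_i|U^\dagger D|z(Ub_j)\rangle\Big|\le\|W\|_{\infty\to1}.$$

The Haar average of $U^\dagger Dz(Ub)$ is fixed by every unitary that fixes $b$. It is thus a multiple of $b$, and its inner product with $b$ shows that it equals $\theta b$. Averaging over $U$ yields $\theta\,|\sum_{ij}W_{ij}\langle a_i|b_j\rangle|\le\|W\|_{\infty\to1}$, which proves (8).

If $t=0$, take $D=H$. By (7), $\mathcal Z$ is the whole sphere. Hence $\theta=\mathbb E\|Hb\|\ge\operatorname{Tr}H/r$, and part 1 follows.

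*Step 3: the size of $\mathcal Z$.* Now let $1\le t<s$ and fix $\varepsilon\in(0,1)$. Let $D$ have the eigenvectors of $H_+$ and the eigenvalues $d_i=(1-\varepsilon)\min\{h_i,h_{t+1}\}$. Write $m=d_1=\dots=d_{t+1}$.

Because of the factor $1-\varepsilon$, lifts (7) exist for all $a$ in some polytope containing the unit ball of $F$. Triangulate this polytope, choose lifts at the vertices, and interpolate affinely. On the unit ball, replace $\phi_a$ by $(\phi_a-\phi_{-a})/2$. Since $\mathcal B$ is convex and balanced, we obtain a continuous odd map satisfying (7).

Apply the waist theorem to

$$b\longmapsto(\mathbb 1-P_F)\,\phi_{Db/\|Db\|},$$

which maps $S^{2s-1}$ to $F^\perp\cong\mathbb R^{2t}$. Its zero set $\mathcal Y$ is nonempty and symmetric, and $Dy/\|Dy\|\in\mathcal Z$ for every $y\in\mathcal Y$.

Let $\delta(b)$ be the distance from $b$ to the union of the real lines spanned by points of $\mathcal Y$. This is the sine of the geodesic distance from $b$ to $\mathcal Y$. For an equator of codimension $2t$, the mean square of this quantity is $t/s$. The waist theorem thus gives $\mathbb E\,\delta(b)^2\le t/s$.

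The vector $Db$ lies within distance $m\delta(b)$ of a line spanned by a point of $\mathcal Z$. Therefore $q(b)^2\ge\|Db\|^2-m^2\delta(b)^2$, and

$$s\,\mathbb E\,q^2\ge\operatorname{Tr}D^2-tm^2=\sum_{i>t}d_i^2 .\tag{9}$$

*Step 4: from the second moment to the first.* On $F$, the function $q$ is an $m$-Lipschitz seminorm. Its radial derivative on the sphere is $q$, so its spherical gradient satisfies $|\nabla q|^2\le m^2-q^2$ almost everywhere.

Since $q$ is even, it has no spherical harmonic of degree one. The degree-two eigenvalue of the Laplacian on $S^{2s-1}$ is $4s$. The Poincaré inequality therefore reads

$$\mathbb E\,q^2-\theta^2\le\frac{m^2-\mathbb E\,q^2}{4s}.$$

Together with (9), this gives

$$s\theta^2\ge\frac{3s+1}{4s}\,d_{t+1}^2+\frac{4s+1}{4s}\sum_{i>t+1}d_i^2 .$$

By Cauchy–Schwarz and (8), $\sum_{i>t}d_i\le A_{s,t}\theta\le A_{s,t}/K_s$. Letting $\varepsilon\to0$ and using $h_1,\dots,h_t\le1$ proves part 2. ∎

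**Theorem 9.** Every state of rank $r$ satisfies $\Gamma_\cup(\rho)\le\frac r{K_r}\Gamma_{\mathcal S}(\rho)$. For every $r$, the constant is optimal over all theories.

**Proof.** Rescale $\rho=uu^\dagger$ so that $\Gamma_{\mathcal S}(\rho)=1$. Take an optimal witness $H$, define $s$ and $t$ as above, and put $T=\operatorname{Tr}H_+\ge\Gamma_\cup(\rho)$. Suppose that $K_rT>r$. Part 1 of Proposition 8 shows that $t\ge1$.

Proposition 6 and (1) give $T\le\kappa_s$, so $r<\bar K\kappa_s$. Since $\kappa_s\le s$, this implies $t<s$. Direct evaluation gives the following upper bounds.

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\bar K\kappa_s\le$ | 1.405 | 2.50 | 3.60 | 4.70 | 5.81 | 6.91 | 8.006 | 9.11 |

Hence either $(s,t)=(7,1)$ or $s\ge8$.

Note that $T>r/\bar K>t$. Part 2 of Proposition 8 and Lemma 4 now yield

$$(1-\beta)(r-\bar Kt)<(1-\beta)K_r(T-t)\le A_{s,t}+\beta\bar K(\kappa_s-t).$$

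Both $r-\bar Kt$ and $\kappa_s-t$ are positive. Rearranging and using $\beta\le t/(4rs)$, we obtain

$$r-\bar Kt-A_{s,t}<\frac t{4rs}\big(r+\bar K\kappa_s-2\bar Kt\big).\tag{10}$$

For $(s,t)=(7,1)$, we have $A_{7,1}^2=13622/319<6.535^2$. The left side of (10) then exceeds $0.06$, while the right side is at most $13.196/224<0.059$. This is a contradiction.

For $s\ge8$, factor

$$A_{s,t}^2=\Big(s-\frac s{4s+1}\Big)\Big(s-t+\frac s{3s+1}\Big).$$

The arithmetic–geometric mean inequality gives $A_{s,t}<s-\frac t2+\frac1{24}$. The left side of (10) therefore exceeds $0.095\,t-\frac1{24}>0.0533\,t$.

By (5) and the table, $\bar K\kappa_s\le1.14\,s$. The right side of (10) is thus at most

$$t\,\frac{2.14\,s-1.81}{4s(s+1)}\le\frac{15.31}{288}\,t<0.0532\,t ,$$

since the fraction decreases for $s\ge8$. This is again a contradiction, and the bound is proved.

For optimality, let $a_1,\dots,a_N$ be an $\varepsilon$-net of the unit sphere of $\mathbb C^r$, with $\varepsilon<1$. Let $\mathcal V\subset\mathbb C^N$ consist of all vectors whose entries have modulus $N^{-1/2}$, so that $\Gamma_{\mathcal V}=\sqrt N\,\|\cdot\|_{\ell_\infty}$. Put $u=N^{-1/2}\sum_j|j\rangle\langle a_j|$ and $\rho=uu^\dagger$. Then

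$$\Gamma_{\mathcal V}(uf)=\max_j|\langle a_j|f\rangle|\ge(1-\varepsilon)\|f\| ,$$

and Lemma 3 gives $\Gamma_\cup(\rho)\ge(1-\varepsilon)^2r$.

The dual unit ball of $\Gamma_{\mathcal S}$ consists of the matrices $W$ with $\|W\|_{\infty\to1}\le N$. Since $\rho_{ij}=\langle a_i|a_j\rangle/N$, the definition of $K_r$ gives $\Gamma_{\mathcal S}(\rho)\le K_r$. ∎

## 4. Applications

### 4.1 Coherence at a prescribed spectrum

One might hope to replace the rank in (2) by a quantity such as the purity. The next result rules this out for the first two inequalities.

**Proposition 10.** Fix positive numbers $p_1,\dots,p_r$ summing to one. In the theory of coherence, consider all states, in all dimensions, with these nonzero eigenvalues. The suprema of $\Gamma_{\mathcal S}/\Gamma_R$ and $\Gamma_\cup/\Gamma_R$ over these states are $\lambda_r$ and $\kappa_r$.

**Proof.** Let $M=uu^\dagger\ne0$ with $u:\mathbb C^r\to\mathbb C^N$. Choose $\delta>0$ such that $\delta u^\dagger u\preceq\operatorname{diag}(p)$. Let $|+_n\rangle$ be the uniform superposition in $\mathbb C^n$, and define

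$$u_nf=\big(\sqrt\delta\,uf\otimes|+_n\rangle\big)\oplus wf,\qquad w=(\operatorname{diag}(p)-\delta u^\dagger u)^{1/2}.$$

Since $u_n^\dagger u_n=\operatorname{diag}(p)$, the state $\rho_n=u_nu_n^\dagger$ has the required spectrum.

Let $L$ apply $\mathbb 1\otimes\langle+_n|$ to the first summand and annihilate the second. It sends basis vectors to vectors of $\ell_1$ norm at most $n^{-1/2}$, and $L\rho_nL^\dagger=\delta M$. Lemma 1 gives $\Gamma_\bullet(\rho_n)\ge n\delta\,\Gamma_\bullet(M)$ for each gauge.

For every $x>0$, we also have

$$\rho_n\preceq(1+x)\,\delta\,\big(M\otimes|+_n\rangle\langle+_n|\big)\ \oplus\ (1+x^{-1})\,\mathbb 1_r .$$

Hence $\Gamma_R(\rho_n)\le(1+x)n\delta\,\Gamma_R(M)+(1+x^{-1})r$. Let $n\to\infty$ and then $x\to0$. The ratios of $\rho_n$ are asymptotically at least those of $M$, and Theorems 5 and 7 complete the proof. ∎

### 4.2 Multilevel coherence, entanglement and magic

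**Theorem 11.** The conclusion of Proposition 10 holds when the free pure states are any of the following:

1. superpositions of at most $k$ basis vectors, for fixed $k$;
2. bipartite states of Schmidt rank at most $k$, for fixed $k$;
3. $k$-producible states of $n$ parties, for fixed $k<n$;
4. qubit stabiliser states.

The suprema are taken over all local dimensions in cases 1–3, and over all numbers of qubits in case 4.

**Proof.** Suppose that $e_1,\dots,e_N\in\mathcal V$ are orthonormal and satisfy

$$\sum_j|\langle e_j|v\rangle|\le\eta\qquad\text{for all }v\in\mathcal V .\tag{11}$$

Applying Lemma 1 to the isometry $J=\sum_j|e_j\rangle\langle j|$ and to $J^\dagger$ gives

$$\eta^{-2}\,\Gamma^{\rm coh}_\bullet(\rho)\le\Gamma_\bullet(J\rho J^\dagger)\le\Gamma^{\rm coh}_\bullet(\rho).$$

As $J$ preserves nonzero eigenvalues, it suffices to achieve (11) for each $N$ with $\eta$ arbitrarily close to one.

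In case 1, take $e_j=k^{-1/2}\sum_{l=1}^k|j,l\rangle$. Free vectors have $\ell_1$ norm at most $\sqrt k$, so $\eta=1$.

In case 2, take $e_j=k^{-1/2}\sum_{l=1}^k|j,l\rangle_A|j,l\rangle_B$. The coefficient matrix of a free vector has trace norm at most $\sqrt k$. This bounds the absolute sum of its diagonal, so again $\eta=1$.

In case 3, take $e_j=|j\rangle^{\otimes n}$. Each free vector is a product across some bipartition, and Cauchy–Schwarz gives $\eta=1$.

In case 4, use $N$ blocks of $m$ qubits and a label register. Let $e_j$ be $|+\rangle^{\otimes m}$ on block $j$, $|0\rangle^{\otimes m}$ on the other blocks, and $|j\rangle$ on the label.

The marginal of a stabiliser state $v$ on block $i$ has the form $\omega=2^{-m}\sum_{g\in G}g$. Here $G$ is a group of signed Pauli operators with $-\mathbb 1\notin G$ and $|G|\le2^m$. Its subgroups $G_X$ and $G_Z$ of $X$-type and $Z$-type elements intersect trivially. Thus, for $j\ne i$,

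$$|\langle e_i|v\rangle|^2|\langle e_j|v\rangle|^2\le\langle+^m|\omega|+^m\rangle\,\langle0^m|\omega|0^m\rangle\le4^{-m}|G_X||G_Z|\le2^{-m}.$$

At most one overlap can exceed $2^{-m/4}$. So (11) holds with $\eta=1+N2^{-m/4}$, and we let $m\to\infty$. ∎

For example, on rank-two states the mixed-state extent and the dyadic negativity of [4] exceed the generalised robustness of magic (normalised as $\Gamma_R$) by worst-case factors of exactly $16/9$ and $(1+\sqrt3)/2$.

### 4.3 Standard robustness and irreversibility of entanglement

Let $\mathcal V$ now be the set of bipartite product vectors. The standard robustness $R^{\rm s}(\rho)$ is the least $x\ge0$ such that $\rho+x\omega$ lies in the separable cone for some separable state $\omega$ [22]. In infinite dimensions it can be infinite while $\Gamma_R$ is finite [23]. At finite rank, the discrepancy is of order $\sqrt r$.

**Corollary 12.** A state of rank at most $r$ satisfies

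$$1+R^{\rm s}(\rho)\le\lambda_r\Gamma_R(\rho)+\tfrac12 .$$

The supremum of $(1+R^{\rm s})/\Gamma_R$ over such states is at least $\lambda_r/2$.

**Proof.** We use the standard comparison

$$\Gamma_{\mathcal S}\le1+2R^{\rm s}\le2\Gamma_{\mathcal S}.$$

To verify it, recall that $1+2R^{\rm s}$ is the least absolute coefficient sum in a real expansion into product projectors. This gives the first inequality.

For the second, each atom of $\Gamma_{\mathcal S}$ is a product $X\otimes Y$ of matrices of trace norm one. Its Hermitian part is $\operatorname{Re}X\otimes\operatorname{Re}Y-\operatorname{Im}X\otimes\operatorname{Im}Y$. Each of the four factors is Hermitian with trace norm at most one, so diagonalising them gives an expansion of cost at most two.

Theorems 5 and 11 now prove both claims. ∎

A channel is non-entangling if it maps separable states to separable states. Let $E_C$ and $E_D$ denote the asymptotic entanglement cost and distillable entanglement under such channels, with vanishing trace-norm error. Logarithms are to base two, and $S$ is the von Neumann entropy. We use two published results.

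- $E_D$ equals the regularised relative entropy of entanglement,
$$E_R^\infty(\rho)=\inf_m\frac1m\min_{\sigma\ \rm separable}D(\rho^{\otimes m}\|\sigma).$$
This follows from [24] and the generalised quantum Stein's lemma [25,26].
- If $X$ is Hermitian, $\|X^{T_B}\|_\infty\le1$ and $\operatorname{Tr}X\rho=\|X\|_\infty$, then $E_C(\rho)\ge\log\|X\|_\infty$. This is the tempered negativity bound [7].

The hashing inequality [27] and $E_C\le S(\rho_A)$ give $E_C-E_D\le S(\rho)$. The square root in Theorem 5 halves this bound.

**Theorem 13.** Every finite-dimensional bipartite state satisfies

$$E_C(\rho)-E_D(\rho)\le\tfrac12S(\rho).$$

For every prime power $r$, there is a state with $S(\rho)=\log r$ and

$$E_C(\rho)-E_D(\rho)\ge\tfrac12S(\rho)-\log(1+1/r).$$

**Proof.** Fix $m$, put $\tau=\rho^{\otimes m}$, and let $\sigma$ be separable with $\Delta:=D(\tau\|\sigma)<\infty$. Write $\Sigma=S(\tau)$ and fix $\delta>0$. Define two spectral projectors:

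- $P$ selects the eigenvalues of $\tau^{\otimes n}$ between $2^{-n(\Sigma+\delta)}$ and $2^{-n(\Sigma-\delta)}$;
- $Q$ selects the eigenvalues of $\sigma^{\otimes n}$ that are at least $2^{-n(\Sigma+\Delta+\delta)}$.

By the law of large numbers, both have expectation tending to one in $\tau^{\otimes n}$. The gentle measurement lemma shows that $\tilde\tau_n=QP\tau^{\otimes n}PQ$ satisfies $\|\tilde\tau_n-\tau^{\otimes n}\|_1\to0$. Moreover,

$$\operatorname{rank}\tilde\tau_n\le2^{n(\Sigma+\delta)},\qquad\tilde\tau_n\preceq2^{-n(\Sigma-\delta)}Q\preceq2^{n(\Delta+2\delta)}\sigma^{\otimes n}.$$

Corollary 12 and $\lambda_r\le\sqrt r$ then give, for the normalised state $\tau_n$,

$$\log\big(1+R^{\rm s}(\tau_n)\big)\le n\big(\Delta+\tfrac12\Sigma+\tfrac52\delta\big)+O(1).$$

We prepare $\tau_n$ with the channel of [24,28]. Let $L$ be the least power of two exceeding $1+R^{\rm s}(\tau_n)$. Choose a separable state $\omega$ such that $\tau_n+(L-1)\omega$ lies in the separable cone. With $\Phi_L$ the maximally entangled state of Schmidt rank $L$, the channel

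$$\xi\longmapsto\operatorname{Tr}(\Phi_L\xi)\,\tau_n+\operatorname{Tr}\big((\mathbb 1-\Phi_L)\xi\big)\,\omega$$

sends $\Phi_L$ to $\tau_n$. It is non-entangling because $\operatorname{Tr}\Phi_L\xi\le1/L$ for separable states $\xi$.

Letting $n\to\infty$ and $\delta\to0$, we find $E_C(\rho)\le\Delta/m+\frac12S(\rho)$. Optimising over $m$ and $\sigma$ proves the upper bound.

For the lower bound, take $r+1$ mutually unbiased bases of $\mathbb C^r$ [29], and let $G$ be the Gram matrix of their $N=r(r+1)$ vectors. Then $G/(r+1)$ is a projector of rank $r$. Define

$$\rho=\frac1N\sum_{ij}G_{ij}|ii\rangle\langle jj|,\qquad X=\sum_{ij}\big[\delta_{ij}+\sqrt r\,(G_{ij}-\delta_{ij})\big]|ii\rangle\langle jj| .$$

We have $S(\rho)=\log r$ and $\rho\preceq\frac1r\sum_i|ii\rangle\langle ii|$. The latter gives $E_D(\rho)\le\log(r+1)$.

All coefficients of $X$ have modulus at most one. Its partial transpose splits into diagonal entries and off-diagonal $2\times2$ blocks, so $\|X^{T_B}\|_\infty\le1$. On the support of $\rho$, the operator $X$ equals $1+r^{3/2}$, and its other eigenvalues are $1-\sqrt r$ and $0$. Hence $E_C(\rho)\ge\log(1+r^{3/2})$, and

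$$E_C(\rho)-E_D(\rho)\ge\log\frac{1+r^{3/2}}{1+r}\ge\tfrac12\log r-\log(1+1/r).\qquad∎$$

**Remark.** The example extends the flower states, which use two unbiased bases. Sen and Lami [8] showed that those states have $E_D=1$ and $E_C=\log(1+\sqrt r)$, which already prevents any coefficient smaller than $\frac12$. The new statements in Theorem 13 are the universal upper bound and its attainment up to a vanishing additive term.

## 5. Conclusions

The equality of the three gauges on pure states is the rank-one case of three sharp inequalities that hold in every theory generated by free pure states. The two comparisons with the generalised robustness have the same optimal constants for coherence, entanglement and magic. For entanglement, one of them yields a tight limit on irreversibility in terms of entropy.

Several questions remain. The constant $\kappa_r$ is explicit, whereas $\lambda_r$ and $K_r$ are classical constants whose values are not known for all $r$. Zauner's conjecture on the existence of SICs would give a closed form for every $\lambda_r$. Our examples for $r/K_r$ use a theory whose free pure states are maximally coherent, and we have not determined the best constant in Theorem 9 within coherence, entanglement or magic. Corollary 12 also leaves a factor of about two undetermined for the standard robustness.
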